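# Decoding Action Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaandrager and Wißmann associate three operators on labeled transition systems with every action code: refinement $\varrho$, contraction $\alpha$ and concretization $\gamma$. Their main result is that, under suitable side conditions, $\varrho$ is left adjoint and $\gamma$ is right adjoint to $\alpha$ for the simulation preorder. We give a short proof of both Galois connections, based on the fact that decoding an encoded word returns that word. Viewing simulations as maps on runs, we lift this fact from words to systems by composing maps. This replaces the four simulation relations of the original proof. The argument covers arbitrary alphabets and state sets, partial codes, and the general form of concretization, for which the original article refers to its Coq development. It also shows that the completeness condition of the second connection is necessary.

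## 1 Introduction

A reactive system is often modeled at two levels, where one abstract action stands for a sequence of concrete actions. For example, messages $x$ and $y$ may be transmitted as the bit strings $00$ and $01$. A sender turns $xy$ into $0001$. A receiver that has seen $000$ knows that $x$ was sent, and needs one more bit to identify the next message.

Vaandrager and Wißmann [8] formalize such translations as *action codes*. For each code $\mathcal R$, they define the *contraction* $\alpha(\mathcal M)$ of a concrete labeled transition system (LTS) $\mathcal M$, and the *refinement* $\varrho(\mathcal N)$ and *concretization* $\gamma(\mathcal N)$ of an abstract LTS $\mathcal N$. Concretization also depends on a reflexive relation $\mathcal I$ on concrete actions. With $\sqsubseteq$ denoting the simulation preorder, their main result is a pair of Galois connections [8, Theorems 4.5 and 5.5]:

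$$\varrho(\mathcal N)\sqsubseteq\mathcal M\iff\mathcal N\sqsubseteq\alpha(\mathcal M),\qquad\qquad \alpha(\mathcal M)\sqsubseteq\mathcal N\iff\mathcal M\sqsubseteq\gamma(\mathcal N).$$

In the first, "$\Rightarrow$" assumes that every action used by $\mathcal N$ has a code word, and "$\Leftarrow$" assumes that $\mathcal M$ is deterministic. The second assumes that $\mathcal R$ is *$\mathcal I$-complete* for $\mathcal M$.

The proof in [8] constructs a simulation relation for each of the four implications and checks it transition by transition, with two auxiliary lemmas for refinement. For concretization, the written proof treats the case where $\mathcal I$ is the identity, and the general case is left to Coq. We know of no other proof.

We work instead with the sender's encoding function $e$ and the receiver's decoding function $d$. Write $\mathcal X\sqsubseteq_h\mathcal Y$ if the runs of $\mathcal X$ can be mapped monotonically to runs of $\mathcal Y$, with labels translated by $h$. Such maps compose, and $d(e(v))=v$. This lets us eliminate contraction from both statements:

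$$\mathcal N\sqsubseteq\alpha(\mathcal M)\iff\mathcal N\sqsubseteq_e\mathcal M,\qquad\qquad\alpha(\mathcal M)\sqsubseteq\mathcal N\iff\mathcal M\sqsubseteq_d\mathcal N.$$

The first connection then amounts to one composition and one trace inclusion. For the second, we observe that a run of $\gamma(\mathcal N)$ is just a concrete word $u$, subject to a restriction imposed by $\mathcal I$, together with a run of $\mathcal N$ labeled $d(u)$. Both implications, and the necessity of completeness, can be read off from this description at once.

Section 2 recalls LTSs and introduces maps on runs. Section 3 treats codes and contraction. The two Galois connections are the subject of Sections 4 and 5, and Section 6 discusses related work. All proofs are given in Appendix A. From [8] we use only the definitions.

## 2 Preliminaries

We write $\varepsilon$ for the empty word, $u\le w$ if $u$ is a prefix of $w$, and $u<w$ if it is a proper prefix.

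**Definition 2.1 (LTS).** An *LTS* $\mathcal X\in\mathsf{LTS}(A)$ consists of a set of states, an initial state, and a set of transitions $q\xrightarrow{a}q'$ with $a\in A$. It is *deterministic* if $q$ and $a$ determine $q'$.

A *path* $\pi$ from a state is a finite, possibly empty, sequence of consecutive transitions starting there. Its *label* $\ell(\pi)\in A^*$ is the word it spells. A *run* is a path from the initial state, and a *trace* is the label of a run. The set $\mathsf{Run}(\mathcal X)$ of runs is ordered by prefix.

**Definition 2.2 (Simulation).** For $\mathcal X,\mathcal Y\in\mathsf{LTS}(A)$, a *simulation* is a relation $S$ between their states that relates the initial states and has the following property: if $p\mathrel Sq$ and $p\xrightarrow{a}p'$, then $q\xrightarrow{a}q'$ for some $q'$ with $p'\mathrel Sq'$. If one exists, we write $\mathcal X\sqsubseteq\mathcal Y$.

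The next notion compares systems over different alphabets.

**Definition 2.3 (Run map).** Let $\mathcal X\in\mathsf{LTS}(A)$ and $\mathcal Y\in\mathsf{LTS}(B)$, and let $h\colon A^*\rightharpoonup B^*$ be a partial map. An *$h$-map* from $\mathcal X$ to $\mathcal Y$ is a monotone map $f\colon\mathsf{Run}(\mathcal X)\to\mathsf{Run}(\mathcal Y)$ such that, for every run $\pi$, the word $h(\ell(\pi))$ is defined and equals $\ell(f(\pi))$. If one exists, we write $\mathcal X\sqsubseteq_h\mathcal Y$.

Composition of maps gives

$$\mathcal X\sqsubseteq_h\mathcal Y\sqsubseteq_k\mathcal Z\quad\Longrightarrow\quad\mathcal X\sqsubseteq_{k\circ h}\mathcal Z.\tag{1}$$

The following facts are classical, cf. [7].

**Lemma 2.4.** *Let $\mathcal X,\mathcal Y\in\mathsf{LTS}(A)$.*

1. *$\mathcal X\sqsubseteq\mathcal Y$ iff $\mathcal X\sqsubseteq_{\mathrm{id}}\mathcal Y$.*
2. *If $\mathcal Y$ is deterministic and every trace of $\mathcal X$ is a trace of $\mathcal Y$, then $\mathcal X\sqsubseteq\mathcal Y$.*

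From now on we identify $\sqsubseteq$ with $\sqsubseteq_{\mathrm{id}}$.

## 3 Action Codes

We use the presentation of codes as partial maps, in terms of which [8] defines all three operators.

**Definition 3.1 (Action code [8]).** An *action code* is a partial map $\mathcal R\colon B\rightharpoonup A^+$ such that $\mathcal R(b)\le\mathcal R(b')$ implies $b=b'$.

Throughout, we fix a code $\mathcal R$, a concrete system $\mathcal M\in\mathsf{LTS}(A)$ and an abstract system $\mathcal N\in\mathsf{LTS}(B)$. Writing $\mathcal R(b)$ presupposes $b\in\mathsf{dom}(\mathcal R)$. Let $C$ be the set of *code words* $\mathcal R(b)$, and put

$$W=\{\varepsilon\}\cup\{w\mid w<c\text{ for some }c\in C\},\qquad P=W\cup C.$$

Thus $P$ is the set of nodes of the code's tree. By Definition 3.1, $\mathcal R$ is injective and $W\cap C=\emptyset$.

Call a word a *remainder* if none of its prefixes is a code word. Any two prefixes of a word $u\in A^*$ are comparable, so at most one $b$ satisfies $\mathcal R(b)\le u$. Stripping code words from the left therefore gives a unique factorization

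$$u=\mathcal R(b_1)\cdots\mathcal R(b_n)\,r,\qquad n\ge0,\quad r\text{ a remainder}.\tag{2}$$

**Definition 3.2 (Encoder, decoder).** The *encoder* $e\colon B^*\rightharpoonup A^*$ is defined on $\mathsf{dom}(\mathcal R)^*$ by $e(b_1\cdots b_n)=\mathcal R(b_1)\cdots\mathcal R(b_n)$. The *decoder* $d\colon A^*\to B^*$ sends the word $u$ in (2) to $b_1\cdots b_n$.

Since $\varepsilon$ is a remainder,

$$d(e(v))=v\qquad\text{whenever }e(v)\text{ is defined}.\tag{3}$$

**Example 3.3.** Let $A=\{0,1\}$, $\mathcal R(x)=00$ and $\mathcal R(y)=01$. Then $d(00010)=xy$ with remainder $0$, and $d(00100)=x$ with remainder $100$. Once a word has left the code, the decoder produces no further output.

**Definition 3.4 (Contraction [8]).** The LTS $\alpha(\mathcal M)\in\mathsf{LTS}(B)$ has the states and initial state of $\mathcal M$. It has a transition $p\xrightarrow{b}p'$ iff $\mathcal M$ has a path from $p$ to $p'$ labeled $\mathcal R(b)$.

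In [8] the unreachable states of $\alpha(\mathcal M)$ are removed, which does not affect its runs.

Runs can be translated in both directions between $\mathcal M$ and $\alpha(\mathcal M)$. By (1) and (3), this allows us to remove $\alpha$ from either side of an inequality.

**Proposition 3.5 (Elimination of contraction).**

1. *$\mathcal N\sqsubseteq\alpha(\mathcal M)$ iff $\mathcal N\sqsubseteq_e\mathcal M$.*
2. *$\alpha(\mathcal M)\sqsubseteq\mathcal N$ iff $\mathcal M\sqsubseteq_d\mathcal N$.*

## 4 Refinements

Refinement spells out each abstract transition letter by letter, recording the letters read so far.

**Definition 4.1 (Refinement [8]).** The states of $\varrho(\mathcal N)\in\mathsf{LTS}(A)$ are the pairs $(q,w)$, with $q$ a state of $\mathcal N$, such that $w=\varepsilon$ or $w<\mathcal R(b)$ for some transition $q\xrightarrow{b}q'$. The initial state is $(q_0,\varepsilon)$, where $q_0$ is that of $\mathcal N$. The transitions are

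$$\begin{aligned}
(1_\varrho)\quad&(q,w)\xrightarrow{a}(q,wa)&&\text{if }(q,wa)\text{ is a state},\\
(2_\varrho)\quad&(q,w)\xrightarrow{a}(q',\varepsilon)&&\text{if }q\xrightarrow{b}q'\text{ and }wa=\mathcal R(b).
\end{aligned}$$

The *expansion* of a transition $q\xrightarrow{b}q'$ with $\mathcal R(b)=a_1\cdots a_k$ is the path

$$(q,\varepsilon)\xrightarrow{a_1}(q,a_1)\xrightarrow{a_2}\cdots\xrightarrow{a_{k-1}}(q,a_1\cdots a_{k-1})\xrightarrow{a_k}(q',\varepsilon).$$

The runs of $\varrho(\mathcal N)$ are prefixes of expanded runs of $\mathcal N$. Together with Proposition 3.5(1), this yields the first connection.

**Theorem 4.2 (Galois connection).**

1. *If all transition labels of $\mathcal N$ lie in $\mathsf{dom}(\mathcal R)$, then $\varrho(\mathcal N)\sqsubseteq\mathcal M$ implies $\mathcal N\sqsubseteq\alpha(\mathcal M)$.*
2. *For deterministic $\mathcal M$, the inequality $\mathcal N\sqsubseteq\alpha(\mathcal M)$ implies $\varrho(\mathcal N)\sqsubseteq\mathcal M$.*

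## 5 Concretizations

Fix a reflexive relation $\mathcal I\subseteq A\times A$. Concretization permits every unfinished code word. It also permits a letter that leaves the code, provided that no related letter would stay within the code. From then on it permits everything.

**Definition 5.1 (Concretization [8]).** The states of $\gamma(\mathcal N)\in\mathsf{LTS}(A)$ are the pairs $(q,w)$, with $q$ a state of $\mathcal N$ and $w\in W$, and one further state $\chi$. The initial state is $(q_0,\varepsilon)$. The transitions are

$$\begin{aligned}
(1_\gamma)\quad&(q,w)\xrightarrow{a}(q,wa)&&\text{if }wa\in W,\\
(2_\gamma)\quad&(q,w)\xrightarrow{a}(q',\varepsilon)&&\text{if }q\xrightarrow{b}q'\text{ and }wa=\mathcal R(b),\\
(3_\gamma)\quad&(q,w)\xrightarrow{a}\chi&&\text{if }wa'\notin P\text{ for all }a'\text{ with }(a,a')\in\mathcal I,\\
(4_\gamma)\quad&\chi\xrightarrow{a}\chi&&\text{for all }a\in A.
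\end{aligned}$$

**Definition 5.2 (Completeness; see [8] and Remark 5.6).** The code $\mathcal R$ is *$\mathcal I$-complete for $\mathcal M$* if, for all $v\in\mathsf{dom}(\mathcal R)^*$, $w\in A^*$ and $(a,a')\in\mathcal I$,

$$e(v)\,wa\text{ is a trace of }\mathcal M\ \text{ and }\ wa'\in P\quad\Longrightarrow\quad wa\in P.$$

Call $wa$ a *near miss* if $wa\notin P$ but $wa'\in P$ for some $a'$ with $(a,a')\in\mathcal I$. Call a word *admissible* if its remainder in (2) does not begin with a near miss.

Completeness says that no trace of $\mathcal M$ has the form $e(v)\,m$ with $m$ a near miss. The proper prefixes of a near miss lie in $W$, so a near miss is itself a remainder. Since traces are closed under prefixes, we get

$$\mathcal R\text{ is }\mathcal I\text{-complete for }\mathcal M\iff\text{every trace of }\mathcal M\text{ is admissible}.\tag{4}$$

**Example 5.3.** If $\mathcal I$ is the identity, there are no near misses and every word is admissible. For the code of Example 3.3 and $\mathcal I=A\times A$, the only near miss is $1$. In that case $00010$ is admissible and $00100$ is not.

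For a run $\theta$ of $\gamma(\mathcal N)$, let $s(\theta)$ be the sequence of transitions of $\mathcal N$ used in its $(2_\gamma)$-steps. This is well defined because $\mathcal R$ is injective.

**Lemma 5.4 (Runs of a concretization).** *The map $\theta\mapsto(\ell(\theta),s(\theta))$ is an order isomorphism from $\mathsf{Run}(\gamma(\mathcal N))$ onto the set*

$$\{(u,\sigma)\in A^*\times\mathsf{Run}(\mathcal N)\mid u\text{ is admissible and }\ell(\sigma)=d(u)\},$$

*ordered componentwise.*

When we map runs of $\mathcal M$ to such pairs, the first component is prescribed and the second is a $d$-map. Proposition 3.5(2) therefore gives the second connection, in a sharper form.

**Theorem 5.5 (Galois connection).** *For all $\mathcal M$ and $\mathcal N$,*

$$\mathcal M\sqsubseteq\gamma(\mathcal N)\iff\alpha(\mathcal M)\sqsubseteq\mathcal N\ \text{ and }\ \mathcal R\text{ is }\mathcal I\text{-complete for }\mathcal M.$$

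*In particular, if $\mathcal R$ is $\mathcal I$-complete for $\mathcal M$, then $\alpha(\mathcal M)\sqsubseteq\mathcal N$ iff $\mathcal M\sqsubseteq\gamma(\mathcal N)$.*

**Remark 5.6.** In the arXiv text of [8], the completeness condition is printed with the pair in $\mathcal I$ reversed relative to Definition 5.2. This makes no difference for symmetric $\mathcal I$, which includes both instances considered there: equality, and equality of inputs for Mealy machines. For non-symmetric $\mathcal I$, the orientation must match rule $(3_\gamma)$, as it does above. Appendix A has a counterexample for the printed orientation. The first assertion of Theorem 5.5 has no hypothesis, so it covers every case in which the connection holds.

## 6 Discussion and Future Work

In this proof, the step condition of simulations occurs only in the classical Lemma 2.4, which does not involve codes. The rules of $\gamma$ are inspected once, in Lemma 5.4, without reference to a second system. So we never need an invariant relating two systems in the middle of a code word, which is the main task in the two harder implications of [8].

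Lemma 2.4 and Proposition 3.5 select matching transitions and paths. For arbitrary state sets this uses the axiom of choice, which the relations of [8] avoid. For countable state sets no choice principle is needed. Our proof has not been machine-checked, and we have not compared it with the Coq files or the proceedings text of [8].

The closest work is [8] itself. The three operators and both Galois connections are due to its authors. So is the observation that paths labeled $\mathcal R(b)$ in $\varrho(\mathcal N)$ and $\gamma(\mathcal N)$ correspond to $b$-transitions of $\mathcal N$, which we prove again where it is needed.

Our other ingredients are also known. Factorization (2) is basic in the theory of prefix codes [1]. The passage from simulations to maps on unfoldings appears in Lynch and Vaandrager [7]. Monotone maps from concrete to abstract traces, such as $d$, occur in the extraction patterns of Burton, Koutny and Pappalardo [2], as discussed in [8].

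Organizing runs over the prefix order of words is the viewpoint of the presheaf models of Joyal, Nielsen and Winskel [6] and Cattani and Winskel [3]. It suggested our argument: encoder and decoder satisfy $e(v)\le u\Leftrightarrow v\le d(u)$, and adjunctions are well known to lift to presheaves by precomposition. What we add is the identification of concretization as precomposition with the decoder, restricted to admissible words, and the proof that results from it.

Foniok and Tardif [5] and Dalmau, Krokhin and Opršal [4] study operators with both adjoints in the homomorphism preorder, including operators that contract paths to edges. Their results concern homomorphisms and do not identify the operators $\varrho$ and $\gamma$.

Vaandrager and Wißmann ask about other preorders. For trace inclusion, delete the word "monotone" from Definition 2.3. Then $\sqsubseteq_{\mathrm{id}}$ becomes trace inclusion, and the same proofs give Theorems 4.2 and 5.5 for that preorder, without the determinism assumption. We do not know whether a variant of run maps also handles preorders that observe refusals.

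## A Proofs and Additional Details

### Proof of Lemma 2.4

1. Given a simulation $S$, define $f$ by recursion on length, keeping the last states of $\pi$ and $f(\pi)$ related by $S$. Send the empty run to the empty run, and answer each further transition by one that $S$ provides.

   Conversely, an $\mathrm{id}$-map $f$ preserves the empty run, and sends an extension of $\pi$ by an $a$-transition to an extension of $f(\pi)$ by an $a$-transition. Hence the pairs formed by the last states of $\pi$ and $f(\pi)$ are a simulation.

2. Send each run of $\mathcal X$ to the unique run of $\mathcal Y$ with the same label. By uniqueness, this map is monotone. ∎

### Proof of Proposition 3.5

We first show that

$$\alpha(\mathcal M)\sqsubseteq_e\mathcal M\sqsubseteq_d\alpha(\mathcal M).$$

For the $e$-map, fix for every transition $p\xrightarrow{b}p'$ of $\alpha(\mathcal M)$ a path from $p$ to $p'$ labeled $\mathcal R(b)$, and substitute these paths in runs. For the $d$-map, cut a run of $\mathcal M$ according to the factorization (2) of its label. Replace each piece labeled $\mathcal R(b_i)$ by the $b_i$-transition between its endpoints, and drop the piece labeled $r$. Both maps are monotone, the second because extending a run does not move the existing cuts.

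By (1) and (3), each implication is now a composition:

$$\begin{aligned}
\mathcal N\sqsubseteq\alpha(\mathcal M)\sqsubseteq_e\mathcal M&\quad\text{gives}\quad\mathcal N\sqsubseteq_e\mathcal M,\\
\mathcal N\sqsubseteq_e\mathcal M\sqsubseteq_d\alpha(\mathcal M)&\quad\text{gives}\quad\mathcal N\sqsubseteq\alpha(\mathcal M),\\
\mathcal M\sqsubseteq_d\alpha(\mathcal M)\sqsubseteq\mathcal N&\quad\text{gives}\quad\mathcal M\sqsubseteq_d\mathcal N,\\
\alpha(\mathcal M)\sqsubseteq_e\mathcal M\sqsubseteq_d\mathcal N&\quad\text{gives}\quad\alpha(\mathcal M)\sqsubseteq\mathcal N.
\end{aligned}$$

∎

### Proof of Theorem 4.2

1. Every transition of $\mathcal N$ has an expansion. Substituting expansions in runs gives $\mathcal N\sqsubseteq_e\varrho(\mathcal N)\sqsubseteq\mathcal M$. Apply (1) and Proposition 3.5(1).

2. Every run of $\varrho(\mathcal N)$ can be prolonged to end in a state of the form $(q,\varepsilon)$, since every other state lies on an expansion. Between consecutive states of this form, a run uses $(1_\varrho)$ zero or more times and then $(2_\varrho)$ once, so it follows an expansion. Hence every trace of $\varrho(\mathcal N)$ is a prefix of $e(v)$ for some trace $v$ of $\mathcal N$.

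   By Proposition 3.5(1) we have $\mathcal N\sqsubseteq_e\mathcal M$, so $e(v)$ and its prefixes are traces of $\mathcal M$. Apply Lemma 2.4(2). ∎

### Proof of Lemma 5.4

Rules $(1_\gamma)$, $(2_\gamma)$ and $(3_\gamma)$ require $wa\in W$, $wa\in C$ and $wa\notin P$ respectively, the last by reflexivity of $\mathcal I$. These conditions exclude each other. So the paths from a state $(q,\varepsilon)$ are as follows.

* The paths labeled $\mathcal R(b)$ are exactly the expansions of the transitions $q\xrightarrow{b}q'$.
* A path labeled by a remainder $r$ cannot use $(2_\gamma)$. It follows $(1_\gamma)$ as long as the prefix read lies in $W$. At the first prefix outside $W$, if there is one, it needs $(3_\gamma)$, which applies iff this prefix is not a near miss. Afterwards it follows $(4_\gamma)$. No other prefix of $r$ can be a near miss. So there is exactly one such path if $r$ is admissible, and none otherwise.

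Apply this to the successive factors of a word $u$ in (2). If $u$ is not admissible, no run has label $u$. If it is, then $s$ is a bijection from the runs labeled $u$ to the runs of $\mathcal N$ labeled $d(u)$. Thus the map of the lemma is bijective, and it is clearly monotone.

To see that its inverse is monotone, suppose $(u,\sigma)\le(\ell(\theta'),s(\theta'))$ with $\ell(\sigma)=d(u)$. Let $\theta$ be the prefix of $\theta'$ labeled $u$. Both $s(\theta)$ and $\sigma$ are prefixes of $s(\theta')$ labeled $d(u)$, so they coincide. Hence the run corresponding to $(u,\sigma)$ is $\theta\le\theta'$. ∎

### Proof of Theorem 5.5

Identify the runs of $\gamma(\mathcal N)$ with the pairs of Lemma 5.4. An $\mathrm{id}$-map from $\mathcal M$ to $\gamma(\mathcal N)$ must have the form

$$\pi\longmapsto(\ell(\pi),f(\pi)).$$

This formula defines a monotone map into the set of pairs iff every trace of $\mathcal M$ is admissible and $f$ is a $d$-map from $\mathcal M$ to $\mathcal N$. By (4), the first condition is $\mathcal I$-completeness. By Proposition 3.5(2), such an $f$ exists iff $\alpha(\mathcal M)\sqsubseteq\mathcal N$. ∎

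### Details for Remark 5.6

Let $A=\{0,1\}$, $B=\{b\}$, $\mathcal R(b)=1$ and $\mathcal I=\{(0,0),(1,1),(0,1)\}$. Let $\mathcal M$ consist of a single $0$-transition from its initial state, and let $\mathcal N$ have no transitions.

The printed condition is Definition 5.2 with $(a',a)\in\mathcal I$ in place of $(a,a')\in\mathcal I$. It holds here: $wa'\in P$ forces $w=\varepsilon$ and $a'=1$, and then $(a',a)\in\mathcal I$ forces $a=1$. Moreover $\alpha(\mathcal M)\sqsubseteq\mathcal N$, because $\alpha(\mathcal M)$ has no transitions.

However, $(0,1)\in\mathcal I$ and $1\in P$, so rule $(3_\gamma)$ does not apply to the letter $0$ in the initial state of $\gamma(\mathcal N)$. That state has no $0$-transition, and therefore $\mathcal M\not\sqsubseteq\gamma(\mathcal N)$. ∎
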